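\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}

\title{Malliavin differentiability of SDEs under monotonicity alone:\\ the sharp range of exponents}
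\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study SDEs with random coefficients whose only spatial hypothesis is
$2\langle x-y,b(x)-b(y)\rangle+\kappa|\sigma(x)-\sigma(y)|^2\le L|x-y|^2$.
The solution belongs to $\bD^{1,p}$ if $\kappa>1$ and $1\le p<\kappa+1$, and for every other pair $(\kappa,p)$ we give a counterexample. For Lipschitz $\sigma$ this extends the theorem of Imkeller, dos Reis and Salkeld from $p>2$ to all $p\ge1$, with no spatial regularity of the drift. We identify the derivative when the coefficients are regular along the solution.

In the classical case $\kappa=1$ with deterministic coefficients, the critical exponent is $2$ in dimension one and $4/3$ in every higher dimension.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns Stochastic Differential Equations (SDEs) whose random coefficients satisfy
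\begin{equation}\label{eq:M}
2\big\langle x-y,\,b(t,\omega,x)-b(t,\omega,y)\big\rangle+\kappa\,|\sigma(t,\omega,x)-\sigma(t,\omega,y)|^2\le L|x-y|^2 .
\end{equation}
For $\kappa=1$ this is the monotonicity condition of the standard existence and uniqueness theory \cite{Kr,LR}. A one-sided Lipschitz drift and a Lipschitz diffusion satisfy it for every $\kappa$. It also allows discontinuous drifts, and diffusions that grow super-linearly or fail to be locally Lipschitz.

The closest earlier result is due to Imkeller, dos Reis and Salkeld \cite[Theorem 3.2]{IRS}. They prove Malliavin differentiability in $L^p$ for $p>2$, assuming that $\sigma$ is Lipschitz, that $b$ is one-sided and locally Lipschitz, and that both have spatial derivatives satisfying a joint continuity condition. They leave $p=2$ open \cite[Remark 3.19]{IRS}. Later work keeps a Lipschitz diffusion. Anton \cite{An} obtains derivatives of all orders for smooth deterministic coefficients. Dos Reis and Wilde \cite{RW} treat McKean--Vlasov equations with deterministic $C^1$ coefficients and $p\ge2$. Geiss and Zhou \cite{GZ} use a coupling to handle random path-dependent coefficients under Lipschitz-type conditions, without differentiability. Singular drifts are also known to be admissible in special situations, such as reflected diffusions \cite{LNS} and non-degenerate additive noise \cite{BDMP}.

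\emph{Malliavin differentiability.} Theorem \ref{thm:main} shows that \eqref{eq:M} is the only spatial hypothesis needed. If $\kappa>1$, the solution is in $\bD^{1,p}$ for $1\le p<\kappa+1$, provided the data have moments of the same order $p$. The dependence on $\omega$ is controlled by a weaker form of the condition in \cite{IRS}. If the coefficients are regular along the solution, the derivative solves the linearised equation. This contains \cite[Theorem 3.2]{IRS} and settles the case $p=2$. Theorem \ref{thm:check} gives conditions that are easier to check.

\emph{Sharpness.} The range of $(\kappa,p)$ cannot be enlarged. At $p=\kappa+1$ there is a scalar equation with smooth coefficients whose solution is in $L^p$ but not in $\bD^{1,p}$. At $\kappa=1$ there are bounded random coefficients, with bounded Malliavin derivatives, for which the solution is not even in $\bD^{1,1}$.

\emph{The classical monotonicity condition.} For $\kappa=1$ and deterministic coefficients some differentiability survives. In dimension one it holds exactly for $p<2$. In higher dimensions it holds for $p<4/3$ and can fail for every $p>4/3$. At $p=4/3$ we prove a weak-type bound and show that its rate is optimal. We do not know whether the solution is always in $\bD^{1,4/3}$.

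\emph{Technical results.} Like \cite{IRS}, which builds on \cite{Su,MPR}, we work with difference quotients along the Cameron--Martin space and never truncate the coefficients. The difference is that we estimate the quotients in many directions at once, with constants independent of their number. This bounds the Hilbert--Schmidt norm of the derivative before any equation for it is available. Low moments come from a domination argument of Lenglart type \cite{Le}; such arguments also underlie \cite{Sch,GZ}. The link between $\kappa$ and $p-1$ is familiar from estimates with respect to the initial value \cite{CHJ}.

\medskip
Section \ref{sec:prelim} fixes the setting and proves the domination inequality. Section \ref{sec:main} states the results, gives the counterexamples and then the proofs. A moment calculation is left to the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and spaces}

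Let $\Omega=\Omega_0\times C_0([0,T];\bR^m)$ carry the product $\bP$ of a probability measure on $\Omega_0$ and Wiener measure. The canonical Brownian motion is $W$, and $(\cF_t)$ is the augmented filtration generated by the first coordinate and $W$. Put $H=L^2([0,T];\bR^m)$ and $W(h)=\int_0^T h\,dW$.

We write $|\cdot|$ for Euclidean and Frobenius norms, and $\|\cdot\|$ for the norm of $H$ and the Hilbert--Schmidt norm of operators on $H$. Such operators are identified with their kernels. Further, $\|\xi\|_p$ is the norm of $L^p(\Omega)$, and $\|Y\|_\infty=\sup_{t\le T}|Y_t|$ for a process $Y$. The constant $C$ may change from line to line, and $\eps$ tends to $0$ through positive values.

\subsection{Malliavin Calculus}

Consider finite sums of variables $\zeta f(W(h_1),\dots,W(h_n))$, with $\zeta$ bounded and $\cF_0$-measurable and $f\in C_b^\infty$. For $p\ge1$, the space $\bD^{1,p}$ is their closure under $\|F\|_p+\big\|\,\|DF\|\,\big\|_p$. The derivative $D$ acts on $W$ only, and $D_hF=(DF)h$. Let $\tau_h$ be the shift of $W$ by $\int_0^\cdot h\,ds$, and set
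\[
\Delta^\eps_hF=\eps^{-1}(F\circ\tau_{\eps h}-F).
\]
We use the following standard facts; see \cite{BH} and \cite[Appendix B]{UZ}.
\begin{enumerate}[(S1)]
\item $\bE[\xi\circ\tau_h]=\bE[\xi\exp(W(h)-\|h\|^2/2)]$. Hence shifts preserve null sets. The shifts $\tau_{\pm\eps h}$, $\eps\le1$, preserve boundedness in probability and are uniformly bounded from $L^p$ to $L^{p'}$ for $p'<p$.
\item If $\xi_\eps\to\xi$ in probability in a separable Banach space, then $\xi_\eps\circ\tau_{\pm\eps h}\to\xi$ in probability. (Use (S1) and approximate $\xi$ by maps that are continuous in the Brownian path.)
\item If $F\in\bD^{1,1}$, then $\Delta_h^\eps F=\eps^{-1}\int_0^\eps(D_hF)\circ\tau_{sh}\,ds$ a.s., and $\Delta_h^\eps F\to D_hF$ in probability. (Conditionally on the other coordinates, $F$ is a locally Sobolev function of $W(h)$.)
\item $(\int\phi\,dW)\circ\tau_h=\int(\phi\circ\tau_h)(dW+h\,dt)$ for progressive $\phi$ with $\int_0^T|\phi|^2dt<\infty$ a.s.
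\end{enumerate}

\subsection{SDEs with monotone coefficients}

We study the equation in $\bR^d$
\begin{equation}\label{eq:SDE}
X_t=\theta+\int_0^tb(s,\omega,X_s)\,ds+\int_0^t\sigma(s,\omega,X_s)\,dW_s .
\end{equation}
A solution is a continuous adapted process for which the integrals exist and \eqref{eq:SDE} holds. We often omit $\omega$, and we write
\[
\sigma_t=\sigma(t,\omega,X_t),\qquad \Sigma=\Big(\int_0^T|\sigma_t|^2dt\Big)^{1/2}.
\]

\begin{assumption}\label{ass:M}
Let $\kappa>0$, $L\ge0$ and $p\ge1$. The coefficients are jointly measurable for the progressive $\sigma$-field and the Borel sets of $\bR^d$, and $\theta$ is $\cF_0$-measurable. For almost every $(t,\omega)$, inequality \eqref{eq:M} holds for all $x,y$. Finally,
\[
\Xi:=|\theta|+\int_0^T|b(t,0)|\,dt+\Big(\int_0^T|\sigma(t,0)|^2dt\Big)^{1/2}\in L^p .
\]
\end{assumption}

For $\kappa\ge1$, It\^o's formula shows that there is at most one solution. Our theorems apply whenever it exists. By Krylov's theorem \cite{Kr}, \cite[Theorem 3.1.1]{LR}, it does exist if in addition
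\begin{itemize}
\item $b$ and $\sigma$ are continuous in $x$, and $\int_0^T\sup_{|x|\le R}(|b|+|\sigma|^2)\,dt<\infty$ a.s.\ for all $R$;
\item $2\langle x,b\rangle+|\sigma|^2\le K_t(1+|x|^2)$ for a progressive process $K$ with integrable paths.
\end{itemize}
The second condition is automatic if $\kappa>1$, and also in the setting of Theorem \ref{thm:one}, by \eqref{eq:coercive}.

\begin{theorem}\label{thm:moments}
Let Assumption \ref{ass:M} hold with $\kappa>1$ and $1\le p<\kappa+1$. Any solution satisfies $\big\|\,\|X\|_\infty+\Sigma\,\big\|_p\le C\|\Xi\|_p$, where $C$ depends only on $p,\kappa,L,T$.
\end{theorem}

The proof is in Appendix \ref{app}. Given such $\kappa$ and $p$, we always fix $q\ge2$ and $\gamma,\gamma'$ with
\begin{equation}\label{eq:param}
p<q,\qquad q-1<\gamma<\gamma'<\kappa .
\end{equation}
Young's inequality then gives, for matrices $S$ and $V$,
\begin{equation}\label{eq:young}
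\gamma'|S+V|^2\le\kappa|S|^2+C|V|^2 .
\end{equation}

\subsection{A domination inequality}

For $q\ge2$ and $R>0$, let $\psi_R(a)=a\min\{1,a/R\}^{q-1}$, $a\ge0$. This function is increasing and $q$-Lipschitz, and $\psi_R(ca)\le c^q\psi_R(a)$ for $c\ge1$. If $A\ge0$ is integrable, then $\bE\psi_R(A)\to0$ as $R\to\infty$. We use $\psi_R$ to track moments and uniform integrability together.

\begin{lemma}\label{lem:psi}
Let $N$ and $A$ be nonnegative random variables.
\begin{enumerate}[(i)]
\item If $\bP[N>\lambda]\le K\lambda^{-q}\,\bE[(A\wedge\lambda)^q]$ for all $\lambda>0$, then $\bE(N-R)^+\le2K\,\bE\psi_R(A)$ for all $R>0$.
\item If $\bE(N-R)^+\le K\,\bE\psi_R(A)$ for all $R>0$, then $\|N\|_p\le C(K,p,q)\|A\|_p$ for $1\le p<q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), integrate over $\lambda>R$ and use $\int_R^\infty\lambda^{-q}(a\wedge\lambda)^qd\lambda\le2\psi_R(a)$. For (ii) with $p=1$, let $R\to0$. For $p>1$, use
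\[
N^p=p(p-1)\int_0^\infty R^{p-2}(N-R)^+dR,\qquad
\int_0^\infty R^{p-2}\psi_R(a)\,dR=\Big(\frac1{p-1}+\frac1{q-p}\Big)a^p.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:dom}
Let $dZ=\beta\,dt+G\,dW$ be an It\^o process in a Euclidean space. Suppose that
\[
2\langle Z,\beta\rangle+\gamma|G|^2\le2|Z|f+g^2
\]
for progressive $f,g\ge0$, and that $A=|Z_0|+\int_0^Tf\,dt+(\int_0^Tg^2dt)^{1/2}$ is a.s.\ finite. Then
\[
\bP[N>\lambda]\le C\lambda^{-q}\,\bE[(A\wedge\lambda)^q],\qquad\lambda>0,
\]
with $C$ depending only on $q$ and $\gamma$, in each of the following cases:
\begin{enumerate}[(a)]
\item $q\ge2$, $\gamma>q-1$ and $N=\|Z\|_\infty+(\int_0^T|G|^2dt)^{1/2}$;
\item $q=2$, $\gamma=1$, $f=0$, $Z_0=0$ and $N=\|Z\|_\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Define $A_t$ and $N_t$ by replacing $T$ with $t$, and let $\rho=T\wedge\inf\{t:A_t\ge\lambda\}$. Multiplying all processes by $\1_{\{A_0<\lambda\}}$ changes nothing on $\{A<\lambda\}$. We may therefore assume $A_\rho\le A\wedge\lambda$, and it suffices to bound $\bP[N_\rho>\lambda]$, because $\bP[A\ge\lambda]\le\lambda^{-q}\bE[(A\wedge\lambda)^q]$.

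In case (b), $|Z_t|^2$ is at most $A_t^2$ plus a local martingale starting from $0$. Stopping when $|Z|$ reaches $\lambda$ gives $\lambda^2\bP[N_\rho>\lambda]\le\bE A_\rho^2$.

In case (a) we show that $\bE N_\rho^q\le C\,\bE A_\rho^q$. By further stopping we may assume that $N_\rho$ is bounded. Put $Z_t^*=\sup_{s\le t}|Z_s|$ and $J_t=\int_0^t|Z|^{q-2}|G|^2ds$. It\^o's formula gives
\[
|Z_t|^q+\frac q2(\gamma+1-q)J_t\le\Theta_t+q\int_0^t|Z|^{q-2}\langle Z,G\,dW\rangle ,
\]
where $\Theta=A^q+q(Z^*)^{q-1}A+\frac q2(Z^*)^{q-2}A^2$. Taking expectations yields $\bE J_\rho\le C\,\bE\Theta_\rho$. The stochastic integral has quadratic variation at most $(Z^*)^qJ$. The Burkholder--Davis--Gundy and Young inequalities therefore give $\bE(Z_\rho^*)^q\le C\,\bE\Theta_\rho$. A second use of Young's inequality gives $\bE(Z^*_\rho)^q\le C\,\bE A_\rho^q$.

Finally, let $I=\int_0^\rho|G|^2ds$. It\^o's formula for $|Z|^2$ shows that
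\[
(\gamma-1)I\le A_\rho^2+2Z_\rho^*A_\rho+2\int_0^\rho\langle Z,G\,dW\rangle .
\]
Hence $\bE I^{q/2}\le C\,\bE A_\rho^q+C\,\bE[(Z^*_\rho)^{q/2}I^{q/4}]$, and so $\bE I^{q/2}\le C\,\bE A_\rho^q$.
\end{proof}

\section{Malliavin differentiability under the monotonicity condition}\label{sec:main}

\subsection{Main results and their assumptions}

Throughout, $X$ is a solution of \eqref{eq:SDE}. For $h\in H$ define
\[
U^{\eps,h}_t=\frac{b(t,\tau_{\eps h}\omega,X_t(\omega))-b(t,\omega,X_t(\omega))}\eps,\qquad
V^{\eps,h}_t=\frac{\sigma(t,\tau_{\eps h}\omega,X_t(\omega))-\sigma(t,\omega,X_t(\omega))}\eps .
\]

\begin{assumption}[Dependence on the noise]\label{ass:D}
There are progressive processes $U$ and $V$, with values in the Hilbert--Schmidt operators from $H$ to $\bR^d$ and to $\bR^{d\times m}$ respectively, such that
\[
\Upsilon:=\int_0^T\|U_t\|\,dt+\Big(\int_0^T\|V_t\|^2dt\Big)^{1/2}\in L^p
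\]
and, for every $h\in H$, as $\eps\to0$,
\[
\bE\int_0^T|U^{\eps,h}_t-U_th|\,dt+\bE\Big[\Big(\int_0^T|V^{\eps,h}_t-V_th|^2dt\Big)^{1/2}\Big]\to0 .
\]
\end{assumption}

This is \cite[Assumption 3.1(iii)--(iv)]{IRS}, with convergence in mean in place of convergence in mean square. Deterministic coefficients satisfy it with $U=V=0$. The next assumption is used only to identify the derivative.

\begin{assumption}[Regularity along the solution]\label{ass:R}
For almost every $(t,\omega)$, the maps $b(t,\omega,\cdot)$ and $\sigma(t,\omega,\cdot)$ are differentiable at the point $X_t(\omega)$, with derivatives $\nabla b_t$ and $\nabla\sigma_t$. Moreover,
\[
|b(t,y)-b(t,X_t)|\le\ell_t|y-X_t|\qquad\text{whenever }|y-X_t|\le1,
\]
for a measurable process $\ell$ with $\int_0^T\ell_t\,dt<\infty$ a.s.
\end{assumption}

\begin{theorem}[Differentiability under monotonicity]\label{thm:main}
Let $\kappa>1$ and $1\le p<\kappa+1$, and let Assumptions \ref{ass:M} and \ref{ass:D} hold.
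\begin{enumerate}[(a)]
\item $X_t\in\bD^{1,p}$ for every $t$. There is a random variable $\Gamma$ such that $\|DX_t\|\le\Gamma$ a.s.\ for every $t$, and
\[
\big\|\,\|X\|_\infty+\Gamma\,\big\|_p\le C\,\|\Xi+\Upsilon\|_p ,
\]
where $C$ depends only on $p,\kappa,L,T$.
\item If Assumption \ref{ass:R} also holds, then $DX$ has a continuous version $M$ with values in $L^2([0,T];\bR^{d\times m})$, and $\sup_t\|M_t\|\le\Gamma$. It is the unique continuous adapted solution of
\begin{equation}\label{eq:lin}
M_t=\sigma_\cdot\1_{[0,t]}+\int_0^t(U_r+\nabla b_rM_r)\,dr+\int_0^t(V_r+\nabla\sigma_rM_r)\,dW_r .
\end{equation}
Moreover, $\bE\|\Delta_h^\eps X-Mh\|_\infty\to0$ for every $h\in H$.
\end{enumerate}
\end{theorem}

\begin{remark}[Scope]
If $b$ is one-sided Lipschitz and $\sigma$ is Lipschitz, the theorem applies to every $p\in[1,\infty)$. Assumption \ref{ass:R} holds for differentiable coefficients that are locally Lipschitz uniformly in $(t,\omega)$. In that case (b) is the conclusion of \cite[Theorem 3.2]{IRS}, in the form in which it is proved there.

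Two scalar examples lie outside that class. For $b(x)=x-x^3$ and $\sigma(x)=cx^2$ with $0<c^2<3/2$, the theorem gives all $p<1+3/(2c^2)$. For $b(x)=-\operatorname{sign}(x)|x|^{1/2}$ and $\sigma(x)=|x|^{3/4}$, it gives all $p<25/9$.
\end{remark}

Assumption \ref{ass:D} refers to the solution. The following condition does not.

\begin{assumption}\label{ass:check}
The coefficients are continuous in $x$. For almost every $t$ and all $x$, the variables $b(t,x)$ and $\sigma(t,x)$ are in $\bD^{1,1}$. Their Malliavin derivatives have progressive versions that are continuous in $x$ and satisfy
\[
\|Db(t,x)\|\le u_t+K|x|,\qquad\|D\sigma(t,x)\|\le v_t+K|x| ,
\]
where $K$ is a constant and $\int_0^Tu_t\,dt+(\int_0^Tv_t^2dt)^{1/2}\in L^p$.
\end{assumption}

\begin{theorem}\label{thm:check}
Let $\kappa>1$ and $1<p<\kappa+1$, and let Assumptions \ref{ass:M} and \ref{ass:check} hold. Then Assumption \ref{ass:D} holds with $U_t=(Db)(t,X_t)$ and $V_t=(D\sigma)(t,X_t)$, so Theorem \ref{thm:main} applies.
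\end{theorem}

This extends \cite[Theorem 3.7]{IRS}, where $p>2$ and $Db$, $D\sigma$ are Lipschitz in $x$. Our third result concerns the boundary case.

\begin{theorem}[The classical monotonicity condition]\label{thm:one}
Let $b$ and $\sigma$ be deterministic, Borel measurable, and satisfy \eqref{eq:M} with $\kappa=1$. Let $\theta\in L^2(\cF_0)$, and suppose that $|b(t,0)|+|\sigma(t,x)|^2\le c_t$ for $|x|\le1$, where $c\in L^1([0,T])$.

Then $X_t\in\bD^{1,p}$ for all $t$ and $1\le p<4/3$. There is a random variable $\Gamma$ such that $\|DX_t\|\le\Gamma$ a.s.\ for every $t$, and
\begin{equation}\label{eq:weak}
\bP[\Gamma\ge\lambda]\le C\lambda^{-4/3},\qquad\lambda>0 .
\end{equation}
If $d=1$, then $\Gamma\in L^p$ and $X_t\in\bD^{1,p}$ for all $1\le p<2$. In every dimension, part (b) of Theorem \ref{thm:main} remains valid, with $U=V=0$.
\end{theorem}

\begin{theorem}[Sharpness]\label{thm:sharp}
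\leavevmode
\begin{enumerate}[(i)]
\item For every $\kappa\ge1$ there is a scalar autonomous SDE, with smooth deterministic coefficients satisfying \eqref{eq:M} and deterministic $\theta$, such that $X_1\in L^{\kappa+1}\setminus\bD^{1,\kappa+1}$.
\item There is a planar SDE satisfying Assumptions \ref{ass:M} and \ref{ass:D} with $\kappa=1$, $\theta=0$ and bounded $b,\sigma,U,V$, such that $X_2\notin\bD^{1,1}$.
\item There is a planar SDE as in Theorem \ref{thm:one}, with coefficients smooth in $x$ and deterministic $\theta$, such that $X_2\notin\bD^{1,p}$ for every $p>4/3$. Moreover, for $d=2$ the right side of \eqref{eq:weak} cannot be replaced by $C\eta(\lambda)\lambda^{-4/3}$ for any function $\eta$ tending to $0$ at infinity.
\end{enumerate}
\end{theorem}

Condition \eqref{eq:M} weakens as $\kappa$ decreases. So (i) and (ii) show that Theorem \ref{thm:main}(a) is false for every pair $(\kappa,p)$ that it does not cover. The planar examples extend to $d>2$ by adding constant coordinates.

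\subsection{Overview of the method and a criterion on Wiener space}

A bound on $\Delta_h^\eps X_t$ for one $h$ at a time does not control the Hilbert--Schmidt norm of a derivative. We therefore estimate a finite family of quotients jointly.

Call unit vectors $h_1,\dots,h_k\in H$ \emph{pointwise orthogonal} if $\langle h_i(t),h_j(t)\rangle=0$ for $i\ne j$ and almost every $t$. Such a family is orthonormal. Put $\hat h_i=h_i/|h_i|$, with $\hat h_i=0$ where $h_i=0$. Then
\begin{equation}\label{eq:bessel}
\sum_i|\sigma_t\hat h_i(t)|^2\le|\sigma_t|^2 .
\end{equation}
A single unit vector is pointwise orthogonal. So is the dyadic system $\cH_n$, which consists of the functions $(2^n/T)^{1/2}\1_Ie_j$, where $I$ runs over the $n$th dyadic partition of $[0,T]$ and $(e_j)$ is the standard basis of $\bR^m$.

The following lemma turns bounds along $\cH_n$ into differentiability. Its proof uses the classical conditioning on finitely many Gaussian coordinates; see \cite{BH}.

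\begin{lemma}\label{lem:crit}
Let $(F_t)$ be a family of integrable random vectors. Suppose that
\[
\Big(\sum_{h\in\cH_n}|\Delta_h^\eps F_t|^2\Big)^{1/2}\le N^{n,\eps}\quad\text{a.s.},\qquad
\limsup_{\eps\to0}\bE(N^{n,\eps}-R)^+\le\phi(R)<\infty
\]
for all $t,n,R$, where $\phi(R)\to0$ as $R\to\infty$. Then $F_t\in\bD^{1,1}$ for all $t$. There is $\Gamma$ with $\|DF_t\|\le\Gamma$ a.s.\ for every $t$, and $\bE(\Gamma-R)^+\le\phi(R)$ for all $R$. If $F_t$ and $\Gamma$ are in $L^p$, then $F_t\in\bD^{1,p}$.
\end{lemma}

\begin{proof}
Uniformly integrable sets of Hilbert space valued variables are relatively weakly compact in $L^1$ \cite[Section IV.2]{DU}. We also use that closed convex sets are weakly closed.

For each $n$, the variables $N^{n,\eps}$ are uniformly integrable along a sequence $\eps\to0$, which we choose so that they converge weakly to some $\Gamma_n$. By convexity, $\bE(\Gamma_n-R)^+\le\phi(R)$. Hence a subsequence of $(\Gamma_n)$ converges weakly to some $\Gamma$, which obeys the same bound. These choices do not depend on $t$.

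Fix $F=F_t$ and $n$. Along a further subsequence of $\eps$, the operators $\sum_{h\in\cH_n}\Delta_h^\eps F\otimes h$ converge weakly to some $\Phi_n$, with $\|\Phi_n\|\le\Gamma_n$. Let $\varphi=\zeta f((W(h))_{h\in\cH_n})$, with $\zeta$ bounded and $\cF_0$-measurable and $f\in C_c^\infty$. For $h\in\cH_n$, (S1) gives
\[
\bE[\varphi\,\Delta_h^\eps F]=\bE\Big[F\,\frac{(\varphi\circ\tau_{-\eps h})\,\ee^{\eps W(h)-\eps^2/2}-\varphi}\eps\Big].
\]
The fraction converges uniformly because $f$ has compact support. Thus
\[
\bE[\varphi\,\Phi_nh]=\bE\big[F(\varphi W(h)-D_h\varphi)\big].
\]
Let $\cG_n$ be generated by $\cF_0$ and $(W(h))_{h\in\cH_n}$. The last identity says that $F^n=\bE[F|\cG_n]$, as a function of these Gaussian coordinates, has distributional gradient $\bE[\Phi_n|\cG_n]$. Cutting off and mollifying in these coordinates shows that $F^n\in\bD^{1,1}$, with
\[
\|DF^n\|\le\bE[\Gamma_n|\cG_n].
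\]

The right side is uniformly integrable. It converges weakly to $\Gamma$ along the chosen subsequence, since $\bE[\Gamma_n(\bE[\xi|\cG_n]-\xi)]\to0$ for bounded $\xi$. Also $F^n\to F$ in $L^1$, and a further subsequence of $DF^n$ converges weakly. The graph of $D$ is weakly closed, so $F\in\bD^{1,1}$ and $\|DF\|\le\Gamma$.

Finally, $DF^n=\bE[(DF)P_n|\cG_n]$, where $P_n$ projects onto the span of $\cH_n$. If $F$ and $\Gamma$ are in $L^p$, the same mollification gives $F^n\in\bD^{1,p}$. Martingale convergence then gives $F^n\to F$ in $\bD^{1,p}$.
\end{proof}

\subsection{Examples}

Examples \ref{ex:crit}, \ref{ex:random} and \ref{ex:43} prove the three parts of Theorem \ref{thm:sharp}. In all examples $m=1$, and $\bR^2$ is identified with $\mathbb C$. For $C^1$ coefficients, integration along a segment and Jensen's inequality show that \eqref{eq:M} follows from
\begin{equation}\label{eq:inf}
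2\langle z,\nabla b(x)z\rangle+\kappa|\nabla\sigma(x)z|^2\le L|z|^2\qquad\text{for all }x,z .
\end{equation}

\begin{example}[The exponent $\kappa+1$]\label{ex:crit}
Let $d=1$, $\kappa\ge1$ and $p=\kappa+1$. Take $\sigma$ smooth, even and strictly positive, and $b$ smooth and odd, with
\[
\sigma(x)=|x|\log|x|,\qquad b(x)=-\frac\kappa2\,x\log^2|x|\qquad\text{for }|x|\ge\ee .
\]
In this region $2b'+\kappa(\sigma')^2=\kappa$, so \eqref{eq:inf} holds for some $L$. The generator $\cL$ annihilates $|x|^p$ in the same region. Hence the solution does not explode, and $X_1\in L^p$.

We first show that the process comes down from infinity. Let $f\ge0$ be smooth and equal to $\log|x|$ for $|x|\ge\ee$. There $\cL f=-\frac p2f^2$, so $\cL f\le C_0-f^2$ everywhere for some $C_0>0$. Localisation gives $\bE_x\int_0^1f(X_t)^2dt<\infty$. Since $|\sigma f'|\le C(1+f)$, the local martingale in It\^o's formula is a martingale. Thus $u(t)=\bE_xf(X_t)$ satisfies $u'\le C_0-u^2$, and so $u(1)\le1+\sqrt{C_0}$ for every $x$. With $x_0=\exp(2+2\sqrt{C_0})$, Markov's inequality gives
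\[
\inf_{x\in\bR}\bP_x[X_1\le x_0]\ge\tfrac12 .
\]

The transition kernel is symmetric with respect to the normalised speed measure $\pi$ \cite[Section 4.11]{IM}. The density of $\pi$ is proportional to $\sigma^{-2}\exp(\int_0^x2b/\sigma^2)$, hence to $|x|^{-p-1}\log^{-2}|x|$ for $|x|\ge\ee$. By pathwise uniqueness, $\bP_x[X_1>r]$ is nondecreasing in $x$. For $r\ge\ee$ we obtain
\begin{equation}\label{eq:tail}
\bP_{x_0}[X_1>r]\ge\int_{-\infty}^{x_0}\bP_x[X_1>r]\,\pi(dx)
=\int_r^\infty\bP_y[X_1\le x_0]\,\pi(dy)\ge\frac c{r^p\log^2r},
\end{equation}
with $c>0$.

Take $\theta=x_0$. Then \eqref{eq:tail} gives $\bE[|X_1|^p\log^+|X_1|]=\infty$. If $X_1$ were in $\bD^{1,p}$, then $F=|X_1|^{p/2}$ would be in $\bD^{1,2}$, by the chain rule and H\"older's inequality. This contradicts Gross's inequality \cite{Gr}, which states that $\bE[F^2\log(F^2/\bE F^2)]\le2\,\bE\|DF\|^2$.
\end{example}

\begin{example}[Random diffusion at $\kappa=1$]\label{ex:random}
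Let $T=2$ and $\theta=0$. Let $a\ge1$ be $\cF_0$-measurable with $\bE a=\infty$, and let $\Pi$ be the projection onto the closed disc with centre $0$ and radius $2a^{-2}$. Put $g=a^{-3}\sin(a^3W_1)$ and $B_t=W_t-W_1$. The coefficients vanish for $t\le1$, and for $t>1$ they are
\[
b(t,x)=-\tfrac12a^2\Pi(x),\qquad\sigma(t,x)=\ii a\,\Pi(x)+g\,\ee^{\ii aB_t}.
\]
Then $|b|\le1$ and $|\sigma|\le3$. Since $|\Pi x-\Pi y|^2\le\langle x-y,\Pi x-\Pi y\rangle$, condition \eqref{eq:M} holds with $\kappa=1$ and $L=0$. By bounded convergence, Assumption \ref{ass:D} holds with $U=0$ and $\|V\|\le2$.

By It\^o's formula and uniqueness,
\[
X_t=g\,\ee^{\ii aB_t}\big(B_t-\ii a(t-1)\big)
\]
for $t\ge1$ until $|B|$ reaches $1$, because this process stays in the disc up to that time. Let $E=\{\sup_{1\le t\le2}|B_t|<1\}$ and $h=\1_{[0,1]}$. Shifts along $h$ leave $B$ and $E$ unchanged. If $X_2\in\bD^{1,1}$, then (S3) gives $|D_hX_2|\ge a|\cos(a^3W_1)|$ on $E$. The event $E$ is independent of $(a,W_1)$, and $\bE[\cos^2(a^3W_1)\,|\,a]\ge\frac12$. Hence $\bE|D_hX_2|\ge\frac12\bP[E]\,\bE a=\infty$, a contradiction.
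\end{example}

\begin{example}[The exponent $4/3$]\label{ex:43}
Let $T=2$. On $[0,1]$, the first coordinate follows Example \ref{ex:crit} with $\kappa=1$, and the second stays at $0$. On $(1,2]$ use
\[
\sigma(x)=\ii\,a(|x|)\,x,\qquad b(x)=-\frac12a(|x|)^2x-v(|x|)\frac x{|x|},\qquad
v(r)=\frac12\int_0^rs^2a'(s)^2ds ,
\]
where $a$ is smooth and vanishes near $0$. Let $r=|x|$, and let $z_1,z_2$ be the radial and tangential components of $z$. For $\kappa=1$, the left side of \eqref{eq:inf} equals
\[
\big[-(ra^2)'-2v'+((ra)')^2\big]z_1^2+\big[-a^2-2v/r+a^2\big]z_2^2=-\frac{2v}rz_2^2\le0 .
\]
So Theorem \ref{thm:one} applies.

Fix a smooth nondecreasing $\chi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Set $a(r)=\sum_n\alpha_n\chi(r-R_n)$, where $R_1=1$ and the remaining parameters are chosen inductively. On $[R_n+1,R_{n+1}]$ both $a$ and $v$ are constant, with values
\[
a_n=a_{n-1}+\alpha_n,\qquad v_n=v_{n-1}+k_n\alpha_n^2 .
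\]
Here $a_0=v_0=0$, and $k_n>0$ depends only on $R_n$. Given $R_n$, choose $\alpha_n$ so large that
\[
v_n\ge R_n+2,\qquad v_n\le2k_na_n^2,\qquad 2k_n\le\log v_n .
\]
Then choose $R_{n+1}>2v_n$ so large that $E_n=\{2v_n\le|X_1|\le R_{n+1}\}$ has probability at least $\frac12\bP[|X_1|\ge2v_n]$.

On $E_n$ the solution stays in the annulus $R_n+1\le|x|\le R_{n+1}$, and It\^o's formula gives
\[
X_t=\big(|X_1|-v_n(t-1)\big)\frac{X_1}{|X_1|}\,\ee^{\ii a_n(W_t-W_1)},\qquad1\le t\le2 .
\]
Shifts along $h=\1_{(1,2]}$ leave $X_1$ unchanged. By (S3),
\begin{equation}\label{eq:lower}
\|DX_2\|\ge|D_hX_2|=a_n|X_2|\ge a_nv_n\qquad\text{on }E_n .
\end{equation}
Together with \eqref{eq:tail}, this gives $\bE\|DX_2\|^p\ge c\,v_n^{3p/2-2}(\log v_n)^{-2-p/2}$ for all $n$. The right side is unbounded if $p>4/3$.

For the last assertion of Theorem \ref{thm:sharp}, let the coefficients vanish on $[0,1]$ instead, and take $R_{n+1}=3v_n$. Let $\theta=2v_n$ with probability $2^{-n}v_n^{-2}$ for each $n$, and $\theta=0$ otherwise. Then $\theta\in L^2$. With $\lambda_n=a_nv_n$, \eqref{eq:lower} gives
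\[
\lambda_n^{4/3}\,\bP[\|DX_2\|\ge\lambda_n]\ge2^{-n}(a_n^2/v_n)^{2/3}\ge2^{-n}(2k_n)^{-2/3}.
\]
Increasing $\alpha_n$ makes $\lambda_n$ arbitrarily large without changing $k_n$. We can therefore make the right side exceed $n\,\eta(\lambda_n)$ for every $n$.
\end{example}

\begin{example}[Part (b) needs some regularity]
Let $d=1$, $T=2$, $\theta=0$, $\sigma=\1_{\{t\le1\}}$ and $b=-\1_{\{t>1\}}\operatorname{sign}(x)$, with $\operatorname{sign}(0)=0$. Theorem \ref{thm:main}(a) applies for every $p$. For $t\ge1$ we have $X_t=\operatorname{sign}(W_1)(|W_1|-t+1)^+$. Thus $DX_t=\1_{\{|W_1|>t-1\}}\1_{[0,1]}$, which has no version continuous in $t$.
\end{example}

\subsection{Proof of the first main result: Theorem \ref{thm:main}}

\subsubsection*{A joint estimate for the difference quotients}

Let $h_1,\dots,h_k$ be pointwise orthogonal. Suppressing $\eps$, write $\tau_i=\tau_{\eps h_i}$, $Y^i=\Delta^\eps_{h_i}X$, $U^i=U^{\eps,h_i}$ and $V^i=V^{\eps,h_i}$. Put
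\[
B^i_t=\frac{b(t,\tau_i\omega,X_t\circ\tau_i)-b(t,\tau_i\omega,X_t)}\eps,\qquad
S^i_t=\frac{\sigma(t,\tau_i\omega,X_t\circ\tau_i)-\sigma(t,\tau_i\omega,X_t)}\eps ,
\]
and $G^i=S^i+V^i$. Then $\sigma_t\circ\tau_i=\sigma_t+\eps G^i_t$. By (S4),
\begin{equation}\label{eq:Y}
dY^i=\big(B^i+U^i+(\sigma_t+\eps G^i)h_i\big)\,dt+G^i\,dW,\qquad Y_0^i=0 .
\end{equation}
Condition \eqref{eq:M}, applied at $\tau_i\omega$, reads
\begin{equation}\label{eq:MY}
2\langle Y^i,B^i\rangle+\kappa|S^i|^2\le L|Y^i|^2 .
\end{equation}
Finally, set $N^\eps=\sup_{t\le T}(\sum_i|Y^i_t|^2)^{1/2}$.

\begin{proposition}\label{prop:joint}
Under the hypotheses of Theorem \ref{thm:main}, and with $q$ as in \eqref{eq:param},
\[
\limsup_{\eps\to0}\bE(N^\eps-R)^+\le C\,\bE\psi_R(\Sigma+\Upsilon),\qquad R>0 .
\]
The constant depends only on $p,\kappa,L,T$. In particular it does not depend on the family $(h_i)$.
\end{proposition}

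\begin{proof}
Each direction is given its own weight,
\[
w_i(t)=\exp\Big(-\frac{Lt}2-\int_0^t|h_i(s)|^2ds\Big)\in[\ee^{-1-LT/2},1].
\]
The process $Z=(w_iY^i)_{i\le k}$ has diffusion coefficient $G=(w_iG^i)_{i\le k}$. Its drift $\beta$ has components
\[
\beta^i=w_i\Big(B^i+U^i+(\sigma_t+\eps G^i)h_i-\big(\tfrac L2+|h_i|^2\big)Y^i\Big).
\]
By Young's inequality,
\[
2\langle Y^i,(\sigma_t+\eps G^i)h_i\rangle\le2|h_i|^2|Y^i|^2+|\sigma_t\hat h_i|^2+\eps^2|G^i|^2 .
\]
The weight cancels the first term on the right. Using \eqref{eq:MY}, we get
\[
2\langle Z,\beta\rangle\le\sum_iw_i^2\Big(-\kappa|S^i|^2+2|Y^i||U^i|+|\sigma_t\hat h_i|^2+\eps^2|G^i|^2\Big).
\]
If $\eps^2\le\gamma'-\gamma$, then \eqref{eq:young} and \eqref{eq:bessel} give
\[
2\langle Z,\beta\rangle+\gamma|G|^2\le2|Z|\Big(\sum_i|U^i|^2\Big)^{1/2}+|\sigma_t|^2+C\sum_i|V^i|^2 .
\]
Proposition \ref{prop:dom}(a) and Lemma \ref{lem:psi}(i) now yield $\bE(N^\eps-R)^+\le C\,\bE\psi_R(A^\eps)$, where
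\[
A^\eps=\Sigma+\int_0^T\Big(\sum_i|U^i|^2\Big)^{1/2}dt+\Big(\int_0^T\sum_i|V^i|^2dt\Big)^{1/2}.
\]
By Assumption \ref{ass:D}, $A^\eps$ converges in $L^1$ to the same expression with $U_th_i$ and $V_th_i$ in place of $U^i$ and $V^i$. The $h_i$ are orthonormal, so this limit is at most $\Sigma+\Upsilon$. Since $\psi_R$ is Lipschitz and increasing, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
By Theorem \ref{thm:moments}, $\|X\|_\infty$ and $\Sigma$ are in $L^p$. Proposition \ref{prop:joint}, applied to each $\cH_n$, verifies the hypothesis of Lemma \ref{lem:crit} with $\phi(R)=C\,\bE\psi_R(\Sigma+\Upsilon)$. By Lemma \ref{lem:psi}(ii), the resulting $\Gamma$ satisfies $\|\Gamma\|_p\le C\|\Sigma+\Upsilon\|_p$. Theorem \ref{thm:moments} and the last assertion of Lemma \ref{lem:crit} complete the proof.
\end{proof}

\subsubsection*{Identification of the derivative}

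\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Fix a unit vector $h$. Write $Y^\eps,B^\eps,S^\eps$ for the processes above, formed with the family $\{h\}$. By Proposition \ref{prop:joint}, $\|Y^\eps\|_\infty$ is uniformly integrable as $\eps\to0$. By part (a) and (S3), $Y^\eps_t\to D_hX_t$ in $L^1$ for every $t$. Hence $Y^\eps$ converges in $L^1(dt\otimes\bP)$ to a progressive process $y$, and $|y|\le\Gamma$ almost everywhere.

We have no continuity of the spatial derivatives, so we shift back to the point where differentiability is assumed. Put $\bar Y^\eps=Y^\eps\circ\tau_{-\eps h}$. By (S1) and (S2), $\|\bar Y^\eps\|_\infty$ is bounded in probability and $\bar Y^\eps\to y$ in measure on $[0,T]\times\Omega$. Moreover,
\[
B_t^\eps\circ\tau_{-\eps h}=\frac{b(t,\omega,X_t)-b(t,\omega,X_t-\eps\bar Y_t^\eps)}\eps .
\]
By Assumption \ref{ass:R}, this converges in measure to $\nabla b_ty_t$. On $\{\|\bar Y^\eps\|_\infty\le K\}$ it is bounded by $K\ell_t$ as soon as $\eps K\le1$. Dominated convergence, followed by $K\to\infty$, shows that $B^\eps\circ\tau_{-\eps h}\to\nabla b\,y$ in $L^1([0,T])$, in probability.

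Condition \eqref{eq:M} implies
\[
\kappa|\sigma(t,z)-\sigma(t,X_t)|^2\le(L+2\ell_t)|z-X_t|^2\qquad\text{for }|z-X_t|\le1 .
\]
The same argument therefore gives $S^\eps\circ\tau_{-\eps h}\to\nabla\sigma\,y$ in $L^2([0,T])$, in probability. By (S2), $B^\eps$ and $S^\eps$ themselves have these limits.

With Assumption \ref{ass:D}, we can now pass to the limit in every term of \eqref{eq:Y}. Thus $Y^\eps$ converges uniformly in probability to a continuous version $M^h$ of $D_hX$, and
\begin{equation}\label{eq:linh}
M_t^h=\int_0^t(\sigma_rh(r)+U_rh+\nabla b_rM^h_r)\,dr+\int_0^t(V_rh+\nabla\sigma_rM_r^h)\,dW_r .
\end{equation}
Uniform integrability gives $\bE\|Y^\eps-M^h\|_\infty\to0$. The case of general $h$ follows by scaling.

Let $(g_j)$ be an orthonormal basis of $H$. Almost surely, $\sum_j|M^{g_j}_t|^2\le\Gamma^2$ for all rational $t$, and hence for all $t$ by continuity of the partial sums. So $M=\sum_jM^{g_j}\otimes g_j$ is a progressive version of $DX$, bounded by $\Gamma$. Since $\int_0^T(|\nabla b_r|+|\nabla\sigma_r|^2)\,dr<\infty$ a.s., the right side of \eqref{eq:lin} is a continuous Hilbert space valued process. By \eqref{eq:linh}, its coordinates are those of $M$. Hence $M$ is continuous and solves \eqref{eq:lin}, and $Mh=M^h$.

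Finally, the difference of two solutions, applied to $g_j$, solves a homogeneous linear SDE in $\bR^d$ starting from $0$. It vanishes by localisation and Gr\"onwall's lemma.
\end{proof}

\subsection{Proof of the second main result: Theorem \ref{thm:check}}

\begin{proof}
By Theorem \ref{thm:moments}, $\|X\|_\infty\in L^p$, so the stated $U$ and $V$ satisfy $\Upsilon\in L^p$. We prove the convergence for $b$. The proof for $\sigma$ is identical, with $L^2([0,T])$ and $v$ in place of $L^1([0,T])$ and $u$.

Fix $h$ and $\eps$. By (S3), for almost every $(t,\omega)$ and all rational $x$,
\[
b(t,\tau_{\eps h}\omega,x)-b(t,\omega,x)=\int_0^\eps(D_hb)(t,\tau_{sh}\omega,x)\,ds .
\]
As $p>1$, (S1) shows that $\int_0^\eps u_t\circ\tau_{sh}\,ds<\infty$ almost everywhere. Both sides are therefore continuous in $x$, and we may substitute $x=X_t(\omega)$. With $\xi_s(t)=(D_hb)(t,\omega,X_t\circ\tau_{-sh})$, this gives
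\[
\bE\|U^{\eps,h}-Uh\|_{L^1([0,T])}\le\sup_{0\le s\le\eps}\bE\|\xi_s\circ\tau_{sh}-\xi_0\|_{L^1([0,T])}.
\]

By (S2), $X\circ\tau_{-sh}\to X$ uniformly in probability as $s\to0$. Continuity of $Db$ and dominated convergence give $\xi_s\to\xi_0$ in $L^1([0,T])$, in probability. By (S2) again, $\xi_s\circ\tau_{sh}\to\xi_0$ in the same sense. Moreover,
\[
\|\xi_s\circ\tau_{sh}\|_{L^1([0,T])}\le\|h\|\Big(\int_0^Tu_t\circ\tau_{sh}\,dt+KT\|X\|_\infty\Big),
\]
which by (S1) is bounded in $L^{p'}(\Omega)$ for $1<p'<p$. So the convergence also holds in mean.
\end{proof}

\subsection{Proof of the third main result: Theorem \ref{thm:one}}

When $\kappa=1$, the direct use of \eqref{eq:M} leaves nothing with which to control $\Sigma$. Applying it to three points on a ray recovers a term of size $|\sigma(x)|^2/|x|$. This is the source of the exponent $4/3$.

\begin{lemma}\label{lem:Sigma}
Under the hypotheses of Theorem \ref{thm:one}, for almost every $t$ and all $x$,
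\begin{equation}\label{eq:coercive}
2\langle x,b(t,x)\rangle+|\sigma(t,x)|^2+\frac{|\sigma(t,x)|^2}{2(1+|x|)}\le(L+2c_t)(1+|x|^2).
\end{equation}
Consequently, $\bP[\|X\|_\infty>\lambda]\le C\lambda^{-2}$ and $\bP[\Sigma>\lambda]\le C\lambda^{-4/3}$. If $d=1$, then $\Sigma\in L^p$ for every $p<2$.
\end{lemma}

\begin{proof}
We omit $t$ from the coefficients and put $r=|x|$. If $r\le1$, then \eqref{eq:M} with $y=0$ bounds the left side of \eqref{eq:coercive} by $Lr^2+2c_t$.

Let $r>1$ and $z=x/r$. Apply \eqref{eq:M} to the pairs $(z,0)$ and $(x,z)$, divide the second inequality by $r-1$, and add. This gives
\[
2\langle z,b(x)\rangle+\frac{|\sigma(x)-\sigma(z)|^2}{r-1}\le Lr+2|b(0)| .
\]
By the Cauchy--Schwarz inequality,
\[
\frac{|\sigma(x)|^2}{r-1/2}\le\frac{|\sigma(x)-\sigma(z)|^2}{r-1}+2|\sigma(z)|^2 .
\]
Combining these and multiplying by $r$, we obtain
\[
2\langle x,b(x)\rangle+\Big(1+\frac1{2r-1}\Big)|\sigma(x)|^2\le Lr^2+2rc_t ,
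\]
which implies \eqref{eq:coercive}.

Let $\Lambda_t=\int_0^t(L+2c_s)\,ds$ and $Q_t=\ee^{-\Lambda_t}(1+|X_t|^2)$. By \eqref{eq:coercive}, the process
\[
Q_t+\int_0^t\ee^{-\Lambda_s}\frac{|\sigma_s|^2}{2(1+|X_s|)}\,ds
\]
is a nonnegative local supermartingale with integrable initial value. The maximal inequality shows that, outside an event of probability at most $Cu^{-2}$,
\[
\|X\|_\infty\le u\qquad\text{and}\qquad\int_0^T\frac{|\sigma_s|^2}{1+|X_s|}\,ds\le u^2 .
\]
These two bounds imply $\Sigma^2\le(1+u)u^2$. Both tail estimates follow.

Now let $d=1$ and $1\le p<2$. Then $d\langle Q\rangle=4\ee^{-2\Lambda}X^2|\sigma_t|^2dt$. It\^o's formula for the increasing concave function $Q^{p/2}$, together with localisation, gives $\bE\int_0^TQ^{p/2-2}d\langle Q\rangle<\infty$. Since $|\sigma_t|^2\le c_t$ when $|X_t|\le1$, it follows that
\[
J=\int_0^T(1+X_t^2)^{p/2-1}|\sigma_t|^2dt
\]
is integrable. Now $\Sigma^2\le(1+\|X\|_\infty^2)^{1-p/2}J$, so H\"older's inequality yields
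\[
\bE\Sigma^p\le\big(\bE(1+\|X\|_\infty^2)^{p/2}\big)^{1-p/2}(\bE J)^{p/2}<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Take $q=2$, and keep the notation of Proposition \ref{prop:joint} and its proof. Now $U^i=V^i=0$ and $G^i=S^i$. There is no room to absorb $\eps^2|G^i|^2$, so we leave the term $\sigma_t+\eps G^i=\sigma_t\circ\tau_i$ in \eqref{eq:Y} intact and use
\[
2\langle Y^i,(\sigma_t\circ\tau_i)h_i\rangle\le|h_i|^2|Y^i|^2+|(\sigma_t\circ\tau_i)\hat h_i|^2 .
\]
With \eqref{eq:MY}, this gives
\[
2\langle Z,\beta\rangle+|G|^2\le\sum_i|(\sigma_t\circ\tau_i)\hat h_i|^2 .
\]
By Proposition \ref{prop:dom}(b) and Lemma \ref{lem:psi}(i), $\bE(N^\eps-R)^+\le C\,\bE\psi_R(A^\eps)$, where now
\[
A^\eps=\Big(\sum_i\xi_i\circ\tau_{\eps h_i}\Big)^{1/2},\qquad\xi_i=\int_0^T|\sigma_t\hat h_i(t)|^2dt .
\]
Lemma \ref{lem:Sigma} gives $\Sigma\in L^{5/4}$. By (S1) and (S2), $A^\eps$ therefore converges in $L^1$ to $(\sum_i\xi_i)^{1/2}$, which is at most $\Sigma$ by \eqref{eq:bessel}. Thus
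\begin{equation}\label{eq:jointone}
\limsup_{\eps\to0}\bE(N^\eps-R)^+\le C\,\bE\psi_R(\Sigma)
\end{equation}
for every pointwise orthogonal family, with $C$ independent of the family.

Lemma \ref{lem:crit} gives $X_t\in\bD^{1,1}$ and an envelope $\Gamma$ with $\bE(\Gamma-R)^+\le C\,\bE\psi_R(\Sigma)$. The tail bound on $\Sigma$ implies $\bE\psi_R(\Sigma)\le CR^{-1/3}$. Hence
\[
\bP[\Gamma\ge2R]\le R^{-1}\bE(\Gamma-R)^+\le CR^{-4/3},
\]
which is \eqref{eq:weak}. In particular $\Gamma\in L^p$ for $p<4/3$. If $d=1$, Lemmas \ref{lem:psi}(ii) and \ref{lem:Sigma} give $\Gamma\in L^p$ for $p<2$. As $X_t\in L^p$ for all $p<2$, the last assertion of Lemma \ref{lem:crit} gives $X_t\in\bD^{1,p}$ in the stated ranges.

The proof of Theorem \ref{thm:main}(b) applies unchanged, with \eqref{eq:jointone} in place of Proposition \ref{prop:joint}.
\end{proof}

\appendix
\section{Moment calculations}\label{app}

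\begin{proof}[Proof of Theorem \ref{thm:moments}]
Choose $q,\gamma,\gamma'$ as in \eqref{eq:param}, and put $Z_t=\ee^{-Lt/2}X_t$. Its drift and diffusion coefficient are
\[
\beta_t=\ee^{-Lt/2}\big(b(t,X_t)-\tfrac L2X_t\big),\qquad G_t=\ee^{-Lt/2}\sigma_t .
\]
Use \eqref{eq:M} with $y=0$, and \eqref{eq:young} with $S=\sigma_t-\sigma(t,0)$ and $V=\sigma(t,0)$. This gives
\[
2\langle Z_t,\beta_t\rangle+\gamma|G_t|^2\le2|Z_t||b(t,0)|+C|\sigma(t,0)|^2 .
\]
Proposition \ref{prop:dom}(a) applies with $A\le C\,\Xi$, and $\|X\|_\infty+\Sigma\le\ee^{LT/2}N$. Both parts of Lemma \ref{lem:psi} then give the result.
\end{proof}

\end{document}
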